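\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\inte}{int}

\title{Shadows and supporting planes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shadow, shade, Gauss map, convex surface, skew loop}

\begin{document}

\begin{abstract}
We give a short elementary proof of Ghomi's theorem that a closed surface immersed in Euclidean $3$-space is convex exactly when its shadows are simply connected. It uses neither the Chern--Lashof theorem nor any homotopy theory beyond the fundamental group.
\end{abstract}

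\maketitle

\section{Introduction}

Consider a smooth immersion $f\colon M\to\R^3$ of a closed connected oriented surface, with Gauss map $n\colon M\to\Sph^2$. Each nonzero vector $u\in\R^3$ determines a \emph{shadow}
\[
S_u:=\{\,p\in M:\la n(p),u\ra>0\,\},
\]
an open set which depends only on the direction of $u$. We call $f$ a \emph{convex embedding} when it is a homeomorphism onto the boundary of a convex body. The shadow problem, raised by H.~Wente in 1978, asks whether these are the only immersions whose shadows are all connected; see \cite{ghomi:solution} for its background. It was solved by M.~Ghomi \cite{ghomi:shadows}, and our aim is a simpler proof of his main result:

\begin{theorem}[Ghomi]\label{thm:1}
The shadows of $f$ are all simply connected if and only if $f$ is a convex embedding.
\end{theorem}

As usual, a simply connected set is required to be connected. The other two theorems of \cite{ghomi:shadows} describe what happens when only connectedness is assumed, and we include short proofs of them too.

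\begin{theorem}[Ghomi]\label{thm:2}
Some smoothly embedded torus in $\R^3$ has only connected shadows.
\end{theorem}

\begin{theorem}[Ghomi]\label{thm:3}
An immersion of the sphere which has only connected shadows is a convex embedding.
\end{theorem}

The proof of Theorem \ref{thm:1} runs as follows. The shadows through a given point have a simply connected union, whose complement is a fiber of the Gauss map. A parity count shows that this fiber lies in one tangent plane. Hence a height function has no critical values besides its maximum and minimum, which means that every tangent plane supports the surface. The tools needed are Sard's theorem for real functions, intersection numbers modulo $2$, and the fact that $\Sph^2$ has no nontrivial coverings.

\begin{note}
We know of two earlier proofs of Theorem \ref{thm:1}. Both obtain convexity from the equality case of the Chern--Lashof theorem on total absolute curvature \cite{chern-lashof}. The original one \cite{ghomi:shadows}, also presented in \cite{howard}, studies the regularity of shadow boundaries, and follows the cyclic order of three critical points of a Morse height function as the light rotates.

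The second proof, given recently by Ghomi \cite{ghomi:shades}, works in all dimensions and is the closest to ours. It shows that the complement of a regular fiber of $n$ is contractible, using Weiss's lemma on Serre microfibrations \cite{weiss} and Whitehead's theorem, and then counts the points of the fiber by homology. The set $X$ and the convex sets of directions in Section \ref{sec:union} come from \cite[Prop.~2.3]{ghomi:shades}. We make two changes. First, a base point common to the shadows reduces the homotopy theory to a remark about paths. Second, we treat every fiber, regular or not, which makes the Chern--Lashof theorem unnecessary. Our argument concerns surfaces only.
\end{note}

\begin{note}\label{note:nonempty}
As observed in \cite{ghomi:shades}, no shadow is empty. Indeed, $\int_M\la n,u\ra\,dA=0$ by Stokes' theorem, while $\la n,u\ra\neq0$ at a maximum point of $\la f,u\ra$. So nothing is lost by assuming that $M$ is connected: otherwise each shadow would meet every component of $M$, and would be disconnected.
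\end{note}

\section{Shadows through a point}\label{sec:union}

In this section and the next we assume that all shadows are simply connected. Homotopies of paths keep the end points fixed.

\begin{proposition}\label{prop:union}
For every $o\in M$, the set $X:=\{\,p\in M:n(p)\neq-n(o)\,\}$ is simply connected.
\end{proposition}

\begin{proof}
For $p\in M$, the vectors $v$ such that $S_v$ contains both $o$ and $p$ form the convex set
\[
C_p:=\{\,v\in\R^3:\la n(o),v\ra>0,\ \la n(p),v\ra>0\,\}.
\]
It contains $n(o)+n(p)$ if $p\in X$, and is empty otherwise. Thus $X$ is the union of the shadows through $o$. In particular, it is path connected.

Call a path \emph{dark} if it starts at $o$ and lies in a single shadow. We claim that any two dark paths ending at the same point $p$ are homotopic in $X$. For $v\in C_p$, the paths from $o$ to $p$ in $S_v$ determine one homotopy class in $X$, because $S_v$ is simply connected. By compactness, a path in $S_v$ also lies in $S_w$ for all $w$ near $v$. So this class is a locally constant function of $v\in C_p$. Since $C_p$ is convex, it is constant, as claimed.

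Now divide any loop in $X$ based at $o$ into arcs $c_1,\dots,c_k$, each lying in a shadow through $o$. The arc $c_1$ is dark. If $c_1\cdots c_{i-1}$ is homotopic in $X$ to a dark path, then by the claim we may take that path in the shadow chosen for $c_i$, and it remains dark when $c_i$ is appended. By induction the whole loop is homotopic to a loop in one shadow, where it contracts.
\end{proof}

\section{Critical values of height functions}

For $u\in\Sph^2$, the critical points of the \emph{height function} $h_u:=\la f,u\ra$ are the points where $n=\pm u$. No height function is constant, since an immersion of $M$ into a plane would have an image both open and compact.

We use the homotopy invariance of intersection numbers modulo $2$ \cite[Ch.~2, \S4]{guillemin-pollack} in the following form: if $\Lambda\subset M$ is a smooth simple arc with end points $p$ and $q$, then a loop which is contractible in $M-\{p,q\}$ and transversal to $\Lambda$ crosses $\Lambda$ an even number of times.

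\begin{lemma}\label{lem:fiber}
If both $u$ and $-u$ are values of $n$, then $h_u$ is constant on each of the sets $n^{-1}(u)$ and $n^{-1}(-u)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $n^{-1}(u)$. Suppose that it contains points $p$, $q$ with $h_u(p)<h_u(q)$, and join them by a smooth simple arc $\Lambda$ in $M$. By Sard's theorem, some $s$ with $h_u(p)<s<h_u(q)$ is a regular value both of $h_u$ and of its restriction to $\Lambda$. Then $\Gamma:=h_u^{-1}(s)$ is a finite union of disjoint closed curves transversal to $\Lambda$. As $h_u-s$ has opposite signs at $p$ and $q$, the number of crossings is odd.

On the other hand, $\Gamma$ contains no critical points of $h_u$, so it lies in $X:=M-n^{-1}(u)$. This subset of $M-\{p,q\}$ is simply connected by Proposition \ref{prop:union}, applied to a point $o$ with $n(o)=-u$. Hence each component of $\Gamma$ crosses $\Lambda$ an even number of times, a contradiction.
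\end{proof}

The hypothesis of this lemma always holds:

\begin{lemma}\label{lem:onto}
The Gauss map is onto.
\end{lemma}

\begin{proof}
Let $A_+$, respectively $A_-$, be the set of $u\in\Sph^2$ such that $n=u$, respectively $n=-u$, at some maximum point of $h_u$. These sets cover $\Sph^2$, and are closed because $M$ is compact. If $u$ belonged to both, then Lemma \ref{lem:fiber} would place every critical point of $h_u$ at the maximum height, so $h_u$ would be constant. Thus $A_+$ and $A_-$ are disjoint. Since $\Sph^2$ is connected, one of them is all of $\Sph^2$, and in either case $n$ is onto.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

Suppose that all shadows are simply connected. By Lemmas \ref{lem:fiber} and \ref{lem:onto}, each height function has at most two critical values, which must be its maximum and minimum. Every $p\in M$ is a critical point of $h_{n(p)}$. So the tangent plane at $p$ supports the convex hull $B$ of $f(M)$, and in particular $f(M)\subset\partial B$.

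We finish with a covering argument of the kind that goes back to Hadamard \cite{hadamard}. Since $f(M)$ is not planar, $B$ has an interior point, which we take as the origin. No supporting plane, and hence no tangent plane, passes through it. Thus, with $\rho(x):=x/\|x\|$, the map $\rho\circ f\colon M\to\Sph^2$ is a local diffeomorphism. As $M$ is compact and connected, $\rho\circ f$ is a covering of $\Sph^2$, and therefore a homeomorphism. But $\rho\colon\partial B\to\Sph^2$ is also a homeomorphism, so $f$ maps $M$ homeomorphically onto $\partial B$.

For the easy direction we follow \cite{ghomi:shadows}. Identify $M$ with the boundary of a convex body $B$. Reversing $n$ only exchanges $S_u$ and $S_{-u}$, so we may assume that $n$ points outward. Then $p\in S_u$ if and only if $p-tu\in\inte B$ for some $t>0$. Hence a line parallel to $u$ meets $S_u$ exactly once if it meets $\inte B$, and not at all otherwise. So the orthogonal projection $\pi$ along $u$ maps $S_u$ bijectively onto the open convex planar set $\pi(\inte B)$. This bijection is a local diffeomorphism, because $u$ is nowhere tangent to $S_u$. Thus $S_u$ is simply connected. \qed

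\begin{note}
The proof applies to $C^2$ immersions as well, since Sard's theorem holds for $C^2$ real functions on a surface.
\end{note}

\section{Proof of Theorem \ref{thm:2}}

The construction here is Ghomi's \cite[\S6]{ghomi:shadows}: a thin tube about a \emph{skew loop}, that is, a closed curve whose tangent lines at distinct points are never parallel. We only supply a loop which is easily checked by hand. It lies on a cylinder over an oval, like those of Ghomi and Solomon \cite[\S4]{ghomi-solomon}.

\begin{example}
Let $\gamma$ be a curve with
\[
\gamma'(t)=(2-\cos3t)\,T(t),\qquad T(t):=(\cos t,\ \sin t,\ 1+4\cos3t).
\]
Each component of $\gamma'$ has mean zero, so $\gamma$ is $2\pi$-periodic. The tangent of its projection to the $xy$-plane turns strictly monotonically through one revolution. So that projection is an oval, and $\gamma$ is embedded. If $T(s)$ and $T(t)$ are parallel, with $s\not\equiv t$ modulo $2\pi$, then the first two coordinates force $s\equiv t+\pi$ and $T(s)=-T(t)$. But $T(t)+T(t+\pi)=(0,0,2)$. Hence $\gamma$ is skew.
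\end{example}

The pairs $(t,\nu)\in(\R/2\pi\mathbb{Z})\times\Sph^2$ with $\nu\perp T(t)$ form a torus. For small $\varepsilon>0$ it is embedded by $f(t,\nu):=\gamma(t)+\varepsilon\nu$, with Gauss map $n(t,\nu)=\nu$. A shadow $S_u$ meets the circle over $t$ in an open semicircle, unless $T(t)$ is parallel to $u$. In that case, which occurs for at most one $t$, it misses the circle. So $(t,\nu)\mapsto t$ restricts to an open map on $S_u$ with connected fibers and connected image. It follows that $S_u$ is connected. \qed

\begin{note}
Ghomi later found examples of every genus \cite{ghomi:topology}.
\end{note}

\section{Proof of Theorem \ref{thm:3}}

As in \cite[\S2.2]{ghomi:shades}, we reduce to Theorem \ref{thm:1} by examining the complements of the shadows. Here it suffices to tilt the light slightly.

\begin{lemma}\label{lem:complement}
If all shadows are connected, then so are their complements.
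\end{lemma}

\begin{proof}
Suppose that the compact set $Z:=M-S_u$ is covered by disjoint open sets $V$ and $W$, both of which meet it. By Note \ref{note:nonempty} there is a point $p\in S_{-u}\subset Z$, say $p\in V$. Choose $q\in Z\cap W$, and put $w:=-u+\varepsilon\,n(q)$. For small $\varepsilon>0$, the shadow $S_w$ contains both $p$ and $q$, and
\[
S_w\subset\{\,x\in M:\la n(x),u\ra<\varepsilon\,\}\subset V\cup W,
\]
since $\la n,u\ra$ is positive on the compact set $M-(V\cup W)$. Thus $S_w$ is disconnected, a contradiction.
\end{proof}

A connected open subset of the sphere with nonempty connected complement is simply connected \cite[Thm.~13.11]{rudin}. So if $M$ is a sphere with connected shadows, then Note \ref{note:nonempty} and Lemma \ref{lem:complement} show that its shadows are simply connected, and Theorem \ref{thm:1} applies. \qed

\end{document}
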